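\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{shuffle}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Li}{Li}

\title[Formal power sums and Hopf algebras of MZV's]{Formal power sums and Hopf algebras of multiple zeta values in positive characteristic}
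\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiple zeta values in positive characteristic multiply according to a shuffle product found by Thakur and Chen. Im, Kim, Le, Ngo Dac and Pham proved that this product is associative and underlies a Hopf algebra, as conjectured by Shi. We give a short and self-contained proof of their theorem. We replace the constants in Carlitz's generating series for power sums by indeterminates. Words then become linearly independent polynomials, the shuffle product becomes multiplication, and the coproduct becomes the splitting of the variables into two blocks. The method also shows that the shuffle and stuffle Hopf algebras are isomorphic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Classical multiple zeta values} ${}$\par

Write $\N=\{1,2,\dots\}$. Euler's multiple zeta values (MZV's) are the real numbers
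\[ \zeta(n_1,\dots,n_r)=\sum_{0<k_1<\dots<k_r} k_1^{-n_1}\cdots k_r^{-n_r}, \qquad n_i\in\N,\ n_r\ge 2. \]
Multiplying two such series and sorting the summation indices gives the stuffle product of tuples. The associativity of this product cannot be read off from that of $\mathbb R$, because of linear relations such as $\zeta(1,2)=\zeta(3)$. It becomes evident once each $1/k$ is replaced by an indeterminate. The series then turn into the monomial quasi-symmetric functions, which multiply by the same rule and are linearly independent (see Hoffman \cite{Hof97}). Cutting the variables into two consecutive blocks yields the coproduct of the stuffle Hopf algebra (see Gessel \cite{Ges84} and Malvenuto--Reutenauer \cite{MR95}). This paper carries that argument over to function fields.

\subsection{Multiple zeta values in positive characteristic} ${}$\par

Fix a finite field $\Fq$, and put $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq(\!(1/\theta)\!)$. Extending the zeta values of Carlitz \cite{Car35}, Thakur \cite{Tha04} attached to $(n_1,\dots,n_r)\in\N^r$ the value
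\[ \zeta_A(n_1,\dots,n_r)=\sum_{\substack{a_1,\dots,a_r\in A \text{ monic}\\ \deg a_1>\dots>\deg a_r}} a_1^{-n_1}\cdots a_r^{-n_r}\in K_\infty . \]
Distinct monic polynomials can have the same degree, so the stuffle rule fails. Thakur \cite{Tha10} showed that another product rule holds, and Chen \cite{Che15} computed its coefficients. Following Yamamoto (see \cite[\S 5.2]{Tha17}), one views this rule as a product of words. Shi conjectured that it is associative and that a certain recursive coproduct turns it into a Hopf algebra \cite[Conjectures 3.2.2 and 3.2.11]{Shi18}. Both conjectures were proved by Im, Kim, Le, Ngo Dac and Pham \cite{IKLNDP23}, who trace the question back to a letter from Deligne to Thakur.

Here too, associativity does not follow from that of $K_\infty$: Im, Kim and Ngo Dac \cite{IKN26} found an $\Fq$-linear relation among the values $\zeta_A$ of weight $2q+1$.

\subsection{Main results} ${}$\par

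Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} below are the main results of \cite{IKLNDP23}. Our contribution is a new proof of them, which uses only polynomials and formal power series and assumes no earlier result on MZV's. Theorem \ref{thm:D} is a by-product.

\subsubsection{Composition space} ${}$\par

Let $\fC$ be the $\Fq$-vector space whose basis is the set of words in the letters $x_n$, $n\in\N$. The word $\fa=x_{n_1}\cdots x_{n_r}$ has depth $r$ and weight $w(\fa)=n_1+\dots+n_r$. We write $1$ for the empty word and $\fC_+$ for the span of the other words. Juxtaposition in $\fC$ always means concatenation. The unit $u:\Fq\to\fC$ is given by $u(1)=1$, and the counit $\epsilon:\fC\to\Fq$ takes the coefficient of the empty word. We regard $\zeta_A$ as a linear map on $\fC$ with $\zeta_A(1)=1$ on the empty word.

\subsubsection{Shuffle algebra and shuffle map} ${}$\par

For $a,b\in\N$ and $0<j<a+b$, Chen's coefficient is
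\[ \Delta^j_{a,b}=\begin{cases}(-1)^{a-1}\binom{j-1}{a-1}+(-1)^{b-1}\binom{j-1}{b-1}&\text{if }(q-1)\mid j,\\ 0&\text{otherwise.}\end{cases} \]
The bilinear products $\diamond$ and $\shuffle$ on $\fC$ have $1$ as two-sided unit. On nonempty words $\fa=x_a\fa_-$ and $\fb=x_b\fb_-$ they are given by
\begin{align}
\fa\diamond\fb&=x_{a+b}(\fa_-\shuffle\fb_-)+\sum_{i+j=a+b}\Delta^j_{a,b}\,x_i\bigl(x_j\shuffle(\fa_-\shuffle\fb_-)\bigr),\label{eq:diamond}\\
\fa\shuffle\fb&=x_a(\fa_-\shuffle\fb)+x_b(\fa\shuffle\fb_-)+\fa\diamond\fb.\label{eq:shuffle}
\end{align}
Throughout, the indices $i,j$ lie in $\N$. These formulas are a recursion on $w(\fa)+w(\fb)$, and both products respect the grading by weight.

\begin{theoremx}\label{thm:A}
The products $\diamond$ and $\shuffle$ are commutative and associative, and $\zeta_A(\fa\shuffle\fb)=\zeta_A(\fa)\zeta_A(\fb)$ for all $\fa,\fb\in\fC$. Hence $\zeta_A$ induces a homomorphism of $K$-algebras $Z_\shuffle$ from $\fC\otimes_{\Fq}K$ onto the $K$-span $\mathcal Z$ of the MZV's.
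\end{theoremx}

We know of two earlier proofs of associativity. The one in \cite[\S 6]{IKLNDP23} compares iterated partial fraction expansions in nine cases and then inducts on the depth. The other is due to Chang, Chen, Huang and Tsui \cite{CCHT26}, who embed $(\fC,\shuffle)$ in an inverse limit of algebras of multiple Eisenstein series. It rests on the product formula of \cite{CCHT25} and on expansions of rigid analytic functions on Drinfeld spaces of all ranks. We share their strategy of realizing $\fC$ faithfully in associative algebras. Our algebras are polynomial rings, and faithfulness is seen on leading monomials (see Lemma \ref{lem:separation}).

\subsubsection{Shuffle Hopf algebra}\label{sec:rules} ${}$\par

Let $\triangleright$ be the bilinear product with two-sided unit $1$ such that $x_a\fa_-\triangleright\fb=x_a(\fa_-\shuffle\fb)$, and let $\shuffle$ act factorwise on $\fC\otimes\fC$. The coproduct of \cite[\S 7.1]{IKLNDP23} is the linear map $\Delta:\fC\to\fC\otimes\fC$ obeying three rules.
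\begin{enumerate}[(R1)]
\item $\Delta(1)=1\otimes1$ and $\Delta(x_1)=1\otimes x_1+x_1\otimes1$.
\item If $\fv$ is a nonempty word, $\Delta(x_n)=1\otimes x_n+\sum a_n\otimes b_n$ and $\Delta(\fv)=\sum a_\fv\otimes b_\fv$, then
\[ \Delta(x_n\fv)=1\otimes x_n\fv+\sum(a_n\triangleright a_\fv)\otimes(b_n\shuffle b_\fv). \]
\item $\Delta(x_n)=\Delta(x_1)\shuffle\Delta(x_{n-1})-\Delta(x_1\shuffle x_{n-1}-x_n)$ for $n\ge2$.
\end{enumerate}
Since $x_1\shuffle x_{n-1}-x_n$ is a combination of words of depth two, these rules determine $\Delta$ uniquely by induction on the weight.

\begin{theoremx}\label{thm:B}
With this coproduct, $(\fC,\shuffle,u,\Delta,\epsilon)$ is a Hopf algebra over $\Fq$. It is graded by weight, connected and of finite type.
\end{theoremx}

The last two conditions mean that the part of weight $0$ is $\Fq$ and that each graded part has finite dimension. The only earlier proof known to us is that of \cite[\S 7]{IKLNDP23}, which verifies compatibility and coassociativity by expanding both sides inside an induction. Here the bialgebra axioms all follow from one identity (see Proposition \ref{prop:splitting}).

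\subsubsection{Comparison with Shi's coproduct} ${}$\par

Shi's coproduct $\Delta_1$ is defined by the same rules, with the concatenation $a_na_\fv$ in place of $a_n\triangleright a_\fv$ in (R2) (see \cite[\S 8.3]{IKLNDP23}).

\begin{theoremx}\label{thm:C}
We have $\Delta_1=\Delta$. Thus $\Delta_1$ makes $(\fC,\shuffle)$ a Hopf algebra, as Shi conjectured.
\end{theoremx}

In \cite[\S 8]{IKLNDP23} this is deduced from a closed formula for $\Delta(x_n)$, which takes a further induction with binomial identities. We obtain Theorem \ref{thm:C} and the formula at the same time as Theorem \ref{thm:B}.

\subsubsection{Comparison with the stuffle Hopf algebra} ${}$\par

The stuffle product $*$ has unit $1$ and satisfies
\[ \fa*\fb=x_a(\fa_-*\fb)+x_b(\fa*\fb_-)+x_{a+b}(\fa_-*\fb_-). \]
With the deconcatenation $\Delta_*(\fu)=\sum_{\fa\fb=\fu}\fa\otimes\fb$ it gives Hoffman's Hopf algebra \cite{Hof00}, taken here over $\Fq$.

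\begin{theoremx}\label{thm:D}
There is an isomorphism of graded Hopf algebras
\[ \Phi:(\fC,\shuffle,u,\Delta,\epsilon)\longrightarrow(\fC,*,u,\Delta_*,\epsilon). \]
\end{theoremx}

An isomorphism of the underlying algebras was constructed by Hu \cite[\S 2]{Hu26}, building on \cite[\S 3]{IKN26} and taking the associativity of $\shuffle$ as an input. To our knowledge the statement about coproducts is new.

\subsection{Organization of the paper} ${}$\par

\begin{itemize}
\item In \S \ref{sec:power sums} we define formal power sums and prove their product formula and their linear independence.
\item In \S \ref{sec:algebra} we deduce Theorem \ref{thm:A}.
\item In \S \ref{sec:Hopf} we split the variables and prove Theorems \ref{thm:B} and \ref{thm:C}.
\item In \S \ref{sec:stuffle}, which the other proofs do not need, we prove Theorem \ref{thm:D}.
\end{itemize}

\section{Formal power sums}\label{sec:power sums}

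In this section we attach a linear map on $\fC$ to every finite sequence of ring elements. These maps turn $\shuffle$ into multiplication (see Proposition \ref{prop:product}) and separate the elements of $\fC$ (see Lemma \ref{lem:separation}).

\subsection{Definitions} ${}$\par

Let $R$ be a commutative associative $\Fq$-algebra. Let $\by=(y_{N-1},\dots,y_0)$ be a sequence of $N\ge0$ elements of $R$, numbered from right to left. For $0\le d<N$ put
\begin{equation}\label{eq:e}
e_0(t)=t,\qquad e_{d+1}(t)=e_d(t)-y_d^{q-1}e_d(t)^q .
\end{equation}
Only the powers $t^{q^k}$ occur in $e_d$, and $t$ has coefficient $1$. So $e_d$ is $\Fq$-linear, its derivative is $1$, and $t/e_d(t)\in R[[t]]$. Define $F_d(t)\in R[[t]]$ and $P_d(x_n)\in R$ by
\begin{equation}\label{eq:F}
F_d(t)=\frac{y_d}{1-y_de_d(t)}=\sum_{k\ge1}y_d^k\,e_d(t)^{k-1}=\sum_{n\ge1}P_d(x_n)\,t^{n-1}.
\end{equation}
The \emph{formal power sums} are the linear maps $P_{<d}:\fC\to R$ for $0\le d\le N$, and $P_d:\fC_+\to R$ for $0\le d<N$, given by $P_{<d}(1)=1$ and
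\begin{align}
P_{<d}(x_{n_1}\cdots x_{n_r})&=\sum_{d>d_1>\dots>d_r\ge0}P_{d_1}(x_{n_1})\cdots P_{d_r}(x_{n_r}),\label{eq:P}\\
P_d(x_n\fv)&=P_d(x_n)\,P_{<d}(\fv).\notag
\end{align}
Thus $P_{<d}=\sum_{k<d}P_k$ on $\fC_+$. We add a superscript $\by$ when the sequence needs naming, and we abbreviate $P^\by=P^\by_{<N}$. The empty sequence gives $P^\emptyset=\epsilon$. Linear maps are applied to power series coefficientwise.

For a particular choice of $y_d\in K$, formulas \eqref{eq:e} and \eqref{eq:F} are Carlitz's formulas for the usual power sums \cite{Car35} (see \cite[\S 3]{Tha09} and \S \ref{sec:shuffle map} below). In general $P_d(x_n)$ is the value at $y_d$ of the $n$th Goss polynomial of $e_d$ (see \cite[\S 3]{Gek88}).

\subsection{Shuffle product for formal power sums} ${}$\par

Thakur's product rule is known to hold for sums over sets other than $A$ (see \cite{Tha10,CCHT25}). We show that it follows from \eqref{eq:e} and \eqref{eq:F} alone. Put
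\[ G(t)=1+\sum_{(q-1)\mid j}x_jt^j\in\fC[[t]]. \]

\begin{lemma}\label{lem:G}
For $0\le d\le N$ we have $P_{<d}(G(t))=t/e_d(t)$.
\end{lemma}

\begin{proof}
Both sides equal $1$ for $d=0$. Every exponent in $e_d(t)$ is congruent to $1$ modulo $q-1$, so every exponent in $t\,e_d(t)^{k-1}$ is congruent to $k$. Keeping in $tF_d(t)$ only the exponents divisible by $q-1$, we find
\[ \sum_{(q-1)\mid j}P_d(x_j)t^j=\frac{t}{e_d}\sum_{m\ge1}(y_de_d)^{m(q-1)}=\frac{t}{e_d\,\bigl(1-(y_de_d)^{q-1}\bigr)}-\frac t{e_d}=\frac t{e_{d+1}}-\frac t{e_d}. \]
The lemma follows by induction on $d$.
\end{proof}

The next lemma is the formal version of Chen's formula \cite{Che15}.

\begin{lemma}\label{lem:Chen}
For $a,b\in\N$ and $0\le d<N$ we have
\[ P_d(x_a)P_d(x_b)=P_d(x_{a+b})+\sum_{i+j=a+b}\Delta^j_{a,b}\,P_d(x_i)P_{<d}(x_j). \]
\end{lemma}

\begin{proof}
By \eqref{eq:F} and the additivity of $e_d$,
\[ F_d(s)-F_d(t)=e_d(s-t)\,F_d(s)F_d(t). \]
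Multiply by the series $(s-t)/e_d(s-t)$, given by Lemma \ref{lem:G}, and cancel $s-t$, which is not a zero divisor in $R[[s,t]]$. This gives
\[ F_d(s)F_d(t)=\frac{F_d(s)-F_d(t)}{s-t}+\sum_{i}\sum_{(q-1)\mid j}P_d(x_i)P_{<d}(x_j)\,(s^{i-1}-t^{i-1})(s-t)^{j-1}. \]
We compare coefficients of $s^{a-1}t^{b-1}$. The left side gives $P_d(x_a)P_d(x_b)$, and the first term on the right gives $P_d(x_{a+b})$. In the double sum only the pairs with $i+j=a+b$ contribute. Since $(q-1)\mid j$, we have $(-1)^j=1$ in $\Fq$, so
\[ (s^{i-1}-t^{i-1})(s-t)^{j-1}=t^{i-1}(t-s)^{j-1}+s^{i-1}(s-t)^{j-1}. \]
The coefficient of $s^{a-1}t^{b-1}$ here is $(-1)^{a-1}\binom{j-1}{a-1}+(-1)^{b-1}\binom{j-1}{b-1}=\Delta^j_{a,b}$.
\end{proof}

We pass from letters to words as one does for the usual power sums (compare \cite[Theorem 3.1.4]{Shi18}).

\begin{proposition}\label{prop:product}
For every $d$ for which the maps are defined,
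\begin{align*}
P_{<d}(\fa\shuffle\fb)&=P_{<d}(\fa)P_{<d}(\fb)&&(\fa,\fb\in\fC),\\
P_d(\fa\diamond\fb)&=P_d(\fa)P_d(\fb)&&(\fa,\fb\in\fC_+).
\end{align*}
\end{proposition}

\begin{proof}
We take $\fa,\fb$ to be words and induct on $w(\fa)+w(\fb)$. There is nothing to prove if one of them is empty. Otherwise every shuffle product on the right of \eqref{eq:diamond} and \eqref{eq:shuffle} has smaller total weight. Hence \eqref{eq:diamond} gives
\[ P_d(\fa\diamond\fb)=\Bigl(P_d(x_{a+b})+\sum_{i+j=a+b}\Delta^j_{a,b}P_d(x_i)P_{<d}(x_j)\Bigr)P_{<d}(\fa_-)P_{<d}(\fb_-), \]
which is $P_d(\fa)P_d(\fb)$ by Lemma \ref{lem:Chen}. Then \eqref{eq:shuffle} gives
\begin{align*}
P_d(\fa\shuffle\fb)&=P_d(\fa)P_{<d}(\fb)+P_{<d}(\fa)P_d(\fb)+P_d(\fa)P_d(\fb)\\
&=P_{<d+1}(\fa)P_{<d+1}(\fb)-P_{<d}(\fa)P_{<d}(\fb).
\end{align*}
Summing over $d$ yields the first identity.
\end{proof}

\subsection{Linear independence} ${}$\par

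Let $\by_1,\dots,\by_k$ be disjoint sequences of $N$ indeterminates each. We identify $\Fq[\by_1]\otimes\dots\otimes\Fq[\by_k]$ with $\Fq[\by_1,\dots,\by_k]$.

\begin{lemma}\label{lem:separation}
An element of $\fC^{\otimes k}$ that is killed by $P^{\by_1}\otimes\dots\otimes P^{\by_k}$ for every $N$ is zero.
\end{lemma}

\begin{proof}
A tensor product of injective linear maps is injective. So it suffices to show that, for $N$ indeterminates $\by$, the map $P^\by$ is injective on the span of the words of depth at most $N$.

Order the monomials lexicographically, with $y_{N-1}>\dots>y_0$. The polynomial $e_d(t)^{m-1}$ involves only the variables $y_0,\dots,y_{d-1}$ and $t$, and its lowest term in $t$ is $t^{m-1}$. By \eqref{eq:F}, $P_d(x_n)$ is therefore monic of degree $n$ in $y_d$ over $\Fq[y_0,\dots,y_{d-1}]$, and its leading monomial is $y_d^n$. So the summand in \eqref{eq:P} has leading monomial $y_{d_1}^{n_1}\cdots y_{d_r}^{n_r}$. For $r\le N$ it follows that $P^\by(x_{n_1}\cdots x_{n_r})$ has leading monomial
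\[ y_{N-1}^{n_1}\,y_{N-2}^{n_2}\cdots y_{N-r}^{n_r}. \]
Distinct words thus have images with distinct leading monomials, and these images are linearly independent.
\end{proof}

\section{Algebra structure of the shuffle algebra}\label{sec:algebra}

In this section we prove Theorem \ref{thm:A} by applying Proposition \ref{prop:product} twice: to indeterminates (see Theorem \ref{thm:associative}) and to a sequence in $K$ (see Theorem \ref{thm:shuffle map}).

\subsection{Associativity}

\begin{theorem}\label{thm:associative}
The products $\shuffle$ and $\diamond$ are commutative and associative.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:product}, every $P^\by$ kills
\[ \fa\shuffle\fb-\fb\shuffle\fa\quad\text{and}\quad(\fa\shuffle\fb)\shuffle\fc-\fa\shuffle(\fb\shuffle\fc). \]
These elements vanish by Lemma \ref{lem:separation}. For $\diamond$ we may assume $\fa,\fb,\fc\in\fC_+$, since $1$ is a unit. The two corresponding elements lie in $\fC_+$ and are killed by every $P_d$, hence by every $P^\by=\sum_{d<N}P_d$. So they vanish too.
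\end{proof}

\subsection{The shuffle map}\label{sec:shuffle map} ${}$\par

The remaining assertion of Theorem \ref{thm:A} is \cite[Theorem 3.1.4]{Shi18}. For completeness we derive it by Carlitz's argument.

\begin{theorem}\label{thm:shuffle map}
For $\fa,\fb\in\fC$ we have $\zeta_A(\fa\shuffle\fb)=\zeta_A(\fa)\zeta_A(\fb)$.
\end{theorem}

\begin{proof}
Take $R=K$ and choose successively $y_d=1/e_d(\theta^d)$. To see that this is possible, we show by induction that $e_d$ has degree $q^d$ and that its roots are the $q^d$ elements of $A$ of degree less than $d$, including $0$. This is clear for $d=0$. If it holds for $d$, then $e_d(\theta^d)\ne0$, so $y_d$ is defined. By \eqref{eq:e}, the $\Fq$-linear polynomial $e_{d+1}$ has degree $q^{d+1}$ and vanishes at $\theta^d$ and at the roots of $e_d$. This gives the claim for $d+1$.

The polynomial $1-y_de_d(t)$ has degree $q^d$ and constant term $1$, and it vanishes at the $q^d$ monic $a\in A$ of degree $d$. So it equals $\prod_a(1-t/a)$. Taking logarithmic derivatives gives $F_d(t)=\sum_a1/(a-t)$, that is,
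\begin{equation}\label{eq:Carlitz}
P_d(x_n)=\sum_{a\text{ monic},\ \deg a=d}a^{-n}.
\end{equation}
Hence $P_{<d}(\fa)$ tends to $\zeta_A(\fa)$ as $d\to\infty$, and we pass to the limit in Proposition~\ref{prop:product}.
\end{proof}

\section{Hopf algebra structure of the shuffle algebra}\label{sec:Hopf}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C}. We write down a map $D$ that describes the splitting of a sequence into two blocks (see Proposition \ref{prop:splitting}). We deduce the Hopf algebra axioms for $D$ (see Theorem \ref{thm:Hopf}) and then observe that $D=\Delta=\Delta_1$.

\subsection{Coproduct} ${}$\par

By Theorem \ref{thm:associative} we may compute with power series over the commutative ring $(\fC,\shuffle)$. For $1\le r\le n$ define $c_{n,r}\in\fC$ by
\[ \bigl(t/G(t)\bigr)^{r-1}=\sum_{n\ge r}c_{n,r}\,t^{n-1}. \]
Then $c_{n,r}$ is homogeneous of weight $n-r$, and $c_{n,n}=1$. If $\by$ has length $N$, then the ring homomorphism $P^\by$ sends $t/G(t)$ to $e^\by_N(t)$ by Lemma \ref{lem:G}. Hence
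\begin{equation}\label{eq:c}
e^\by_N(t)^{r-1}=\sum_{n\ge r}P^\by(c_{n,r})\,t^{n-1}.
\end{equation}

Define a linear map $D:\fC\to\fC\otimes\fC$, written $D(\fv)=\sum\fv'\otimes\fv''$, by induction on the depth: $D(1)=1\otimes1$, and for every word $\fv$,
\begin{equation}\label{eq:D}
D(x_n\fv)=1\otimes x_n\fv+\sum_{r=1}^n\sum x_r\fv'\otimes(c_{n,r}\shuffle\fv'').
\end{equation}
This map preserves the total weight.

\subsection{Splitting the variables} ${}$\par

Let $\bz=(z_{M-1},\dots,z_0)$ and $\by=(y_{N-1},\dots,y_0)$ be sequences in $R$. In their concatenation $\bz\by$, the entry $z_d$ has index $N+d$. The following identity is comparable to the Goss expansion of multiple Eisenstein series \cite[Proposition 2.3]{CCHT25}, but here both factors are again formal power sums.

\begin{proposition}\label{prop:splitting}
For all $\fu\in\fC$ we have $P^{\bz\by}(\fu)=\sum P^\bz(\fu')\,P^\by(\fu'')$.
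\end{proposition}

\begin{proof}
The recursion \eqref{eq:e} gives $e^{\bz\by}_{N+d}(t)=e^\bz_d(e^\by_N(t))$, so $F^{\bz\by}_{N+d}(t)=F^\bz_d(e^\by_N(t))$ for $0\le d<M$. Taking the coefficient of $t^{n-1}$ and using \eqref{eq:c}, we get
\[ P^{\bz\by}_{N+d}(x_n)=\sum_{r=1}^nP^\bz_d(x_r)\,P^\by(c_{n,r}). \]
We now induct on the depth of the word $\fu$, for all $\bz$ at once. The case $\fu=1$ is trivial, so let $\fu=x_n\fv$. The induction hypothesis for $\fv$ and $(z_{d-1},\dots,z_0)$ reads $P^{\bz\by}_{<N+d}(\fv)=\sum P^\bz_{<d}(\fv')P^\by(\fv'')$. Therefore
\begin{align*}
P^{\bz\by}(x_n\fv)&=P^\by(x_n\fv)+\sum_{d=0}^{M-1}P^{\bz\by}_{N+d}(x_n)\,P^{\bz\by}_{<N+d}(\fv)\\
&=P^\by(x_n\fv)+\sum_{r=1}^n\sum\Bigl(\sum_{d=0}^{M-1}P^\bz_d(x_r)P^\bz_{<d}(\fv')\Bigr)P^\by(c_{n,r})P^\by(\fv'')\\
&=P^\by(x_n\fv)+\sum_{r=1}^n\sum P^\bz(x_r\fv')\,P^\by(c_{n,r}\shuffle\fv'').
\end{align*}
By \eqref{eq:D} this is the required identity.
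\end{proof}

\subsection{Compatibility and coassociativity}

\begin{theorem}\label{thm:Hopf}
The tuple $(\fC,\shuffle,u,D,\epsilon)$ is a Hopf algebra. It is graded by weight, connected and of finite type.
\end{theorem}

\begin{proof}
For disjoint sequences of indeterminates, of any lengths, Proposition \ref{prop:splitting} says that $(P^\bz\otimes P^\by)\circ D=P^{\bz\by}$. Let $\by_1,\by_2,\by_3$ be disjoint sequences of $N$ indeterminates each. The elements compared in each item below have the same image for every $N$, so they are equal by Lemma \ref{lem:separation}.
\begin{itemize}
\item \emph{Compatibility.} The ring homomorphism $P^{\by_1}\otimes P^{\by_2}$ sends both $D(\fa\shuffle\fb)$ and $D(\fa)\shuffle D(\fb)$ to $P^{\by_1\by_2}(\fa)P^{\by_1\by_2}(\fb)$.
\item \emph{Coassociativity.} The map $P^{\by_1}\otimes P^{\by_2}\otimes P^{\by_3}$ sends both $(D\otimes\Id)D(\fu)$ and $(\Id\otimes D)D(\fu)$ to $P^{\by_1\by_2\by_3}(\fu)$.
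\item \emph{Counit.} Since $\epsilon=P^\emptyset$, the map $P^{\by_1}$ sends $(\epsilon\otimes\Id)D(\fu)$, $(\Id\otimes\epsilon)D(\fu)$ and $\fu$ to $P^{\by_1}(\fu)$.
\end{itemize}
Moreover $D(1)=1\otimes1$, and $\epsilon=P^\emptyset$ is a ring homomorphism. So we have a graded bialgebra. It is connected and of finite type, because $1$ is the only word of weight $0$ and there are finitely many words of each weight.

The antipode comes from the usual geometric series \cite{Tak71}. The $k$th convolution power of $u\epsilon-\Id$ preserves the weight and vanishes in weights less than $k$. The sum of these powers over $k\ge0$ is therefore a well-defined graded map, and it is the convolution inverse of $\Id$.
\end{proof}

\subsection{Comparison with the recursive coproducts}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
By Theorem \ref{thm:Hopf} it suffices to show that $D$ obeys the rules of \S \ref{sec:rules}, in both versions. Taking $\fv=1$ in \eqref{eq:D} gives
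\begin{equation}\label{eq:letter}
D(x_n)=1\otimes x_n+\sum_{r=1}^nx_r\otimes c_{n,r}.
\end{equation}
For $n=1$ this yields (R1). The left factors in the sum are letters, and $x_r\triangleright\fa=x_r\fa$ for every $\fa\in\fC$. So \eqref{eq:D} is exactly (R2), whether that rule is read with $\triangleright$ or with concatenation. Finally, (R3) says that $D(x_1\shuffle x_{n-1})=D(x_1)\shuffle D(x_{n-1})$, which is a case of Theorem \ref{thm:Hopf}. Hence $D=\Delta=\Delta_1$.
\end{proof}

\begin{remark}
Expanding $G(t)^{1-r}$ by the binomial theorem gives
\[ c_{n,r}=\sum_{k\ge0}(-1)^k\binom{r+k-2}{k}\sum x_{j_1}\shuffle\dots\shuffle x_{j_k}, \]
where the inner sum runs over the $k$-tuples of positive multiples of $q-1$ with sum $n-r$. So \eqref{eq:letter} is the closed formula for $\Delta(x_n)$ found in \cite[\S 8.2]{IKLNDP23}.
\end{remark}

\section{Stuffle Hopf algebra and stuffle map}\label{sec:stuffle}

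In this section we prove Theorem \ref{thm:D} by showing that formal power sums are quasi-symmetric. We then recover the stuffle map of \cite[\S 9.3]{IKLNDP23}.

\subsection{Quasi-symmetry} ${}$\par

The monomial quasi-symmetric polynomials define a linear map $Q^\by$ on $\fC$:
\[ Q^\by(x_{n_1}\cdots x_{n_r})=\sum_{N>d_1>\dots>d_r\ge0}y_{d_1}^{n_1}\cdots y_{d_r}^{n_r},\qquad Q^\by(1)=1. \]
For indeterminates we have the classical identities
\begin{equation}\label{eq:Q}
Q^\by(\fa*\fb)=Q^\by(\fa)Q^\by(\fb),\qquad (Q^\bz\otimes Q^\by)\circ\Delta_*=Q^{\bz\by}.
\end{equation}
The first follows by induction on comparing the largest indices in the two factors, and the second by cutting the chain $d_1>\dots>d_r$ at $N$. Lemma \ref{lem:separation} holds with $Q$ in place of $P$, since the leading monomials are the same.

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $y_d=0$, then $e_{d+1}=e_d$ and $F_d=0$. So deleting a zero entry from $\by$ does not change $P^\by$.

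Now let $\by$ consist of indeterminates, and let $\fu$ be a word. For $d_1>\dots>d_r$ and $n_1,\dots,n_r\in\N$, the coefficient of $y_{d_1}^{n_1}\cdots y_{d_r}^{n_r}$ in $P^\by(\fu)$ can be computed after setting the other variables to zero. It therefore depends only on $\fu$ and $(n_1,\dots,n_r)$. We take it as the coefficient of $x_{n_1}\cdots x_{n_r}$ in $\Phi(\fu)$.

Give each $y_d$ degree $1$ and give $t$ degree $-1$. By \eqref{eq:e} and \eqref{eq:F}, $P_d(x_n)$ is homogeneous of degree $n$. So $\Phi(\fu)$ is a combination of words of weight $w(\fu)$, and we obtain a graded linear map $\Phi:\fC\to\fC$ with $\Phi(1)=1$ and
\begin{equation}\label{eq:Phi}
P^\by=Q^\by\circ\Phi .
\end{equation}
It is injective by Lemma \ref{lem:separation}, hence bijective in each weight.

By \eqref{eq:Q}, \eqref{eq:Phi} and Proposition \ref{prop:product}, the map $Q^\by$ sends both $\Phi(\fa\shuffle\fb)$ and $\Phi(\fa)*\Phi(\fb)$ to $P^\by(\fa)P^\by(\fb)$. Likewise, by Proposition \ref{prop:splitting}, the map $Q^\bz\otimes Q^\by$ sends both $(\Phi\otimes\Phi)\Delta(\fu)$ and $\Delta_*\Phi(\fu)$ to $P^{\bz\by}(\fu)$. By Lemma \ref{lem:separation} for $Q$, the map $\Phi$ is an isomorphism of bialgebras, and hence of Hopf algebras.
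\end{proof}

For example, $\Phi(x_n)=x_n$ for $n\le q$, and $\Phi(x_{q+1})=x_{q+1}-x_2x_{q-1}$. Deconcatenating the latter gives $\Delta(x_{q+1})=1\otimes x_{q+1}+x_{q+1}\otimes1-x_2\otimes x_{q-1}$.

\subsection{The stuffle map} ${}$\par

Put $\ell_d=\prod_{i=1}^d(\theta-\theta^{q^i})$. Carlitz \cite{Car35} proved that the sum of $1/a$ over the monic $a\in A$ of degree $d$ is $1/\ell_d$. Since $P_d(x_1)=y_d$, formula \eqref{eq:Carlitz} shows that the sequence of \S \ref{sec:shuffle map} is $y_d=1/\ell_d$. Specializing \eqref{eq:Phi} to it and letting $N\to\infty$, we obtain
\[ \zeta_A=\Li\circ\,\Phi,\qquad\text{where}\quad \Li(x_{n_1}\cdots x_{n_r})=\sum_{d_1>\dots>d_r\ge0}\ell_{d_1}^{-n_1}\cdots\ell_{d_r}^{-n_r}. \]
So $\Li$ induces the homomorphism of $K$-algebras $Z_\shuffle\circ\Phi^{-1}:(\fC\otimes_{\Fq}K,*)\to\mathcal Z$, which is the stuffle map of \cite{IKLNDP23}. We also recover \cite[Theorem 3.1]{IKN26}: in each weight, the values of $\zeta_A$ and of $\Li$ have the same $\Fq$-span.

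\end{document}
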